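\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\bw}{\boldsymbol{w}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\parskip 5pt

\title{Superconformal Characters and Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eguchi and Hikami completed the BPS characters of the $\mathcal{N}=4$
superconformal algebra to real analytic Jacobi forms. They also split
these characters into a Jacobi form and a series of non-BPS
characters, whose coefficients are holomorphic parts of harmonic Maass
forms. We give a short proof of their result at every level. The
non-holomorphic correction turns out to be the orthogonal projection of
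a Lerch sum onto theta functions. It is computed from a geometric
series, and modularity follows from the invariance of the scalar
product. We also recover the elliptic genera of hyper-K\"ahler
fourfolds.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A sigma model on a hyper-K\"ahler manifold of complex dimension $2k$
carries the $\mathcal{N}=4$ superconformal algebra at level $k$. Its
elliptic genus is a sum of massless (BPS) and massive (non-BPS)
characters, which were computed by Eguchi and Taormina~\cite{ET1,ET2}.
The elliptic genus is a Jacobi form, but a massless character is not,
since it contains a Lerch sum. Zwegers~\cite{Zw} discovered that such
sums become modular once a series of error functions is subtracted.
Eguchi and Hikami~\cite{EH} used his theory to complete the massless
character at an arbitrary level, and to decompose it into a Jacobi
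form and massive characters with mock modular coefficients.

The difficult step is the behavior of the completion under
$\tau\to-1/\tau$. In~\cite{EH} the anomaly of the Lerch sum is taken
from~\cite{Zw} as a Mordell integral. Partial fractions and contour
shifts identify it with a period integral, which then cancels the
anomaly of the error functions. Other routes are known. One can pass
to indefinite theta series and invoke the theorems of Zwegers or
Vign\'eras (see, \emph{e.g.}, \cite{MP,CM}), and Li~\cite{Li} has
announced a proof by Poisson summation. Eguchi and Sugawara~\cite{ES}
write the completion as a manifestly covariant sum over the period
lattice; the work then lies in identifying that sum with Zwegers'
series.

Our aim is a proof which needs neither an anomaly nor a second
expression for the completion. A simple pole is integrable in the
plane, so the Lerch sum has an ordinary scalar product with each theta
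function on the torus. These scalar products are exactly Zwegers'
series. Hence \emph{the completed Lerch sum is the unique function
with the given pole which is orthogonal to all theta functions}. This
description does not refer to a basis of the period lattice, and
modularity follows. The decomposition then comes from comparing two
residues. The only results quoted in the proof are classical formulae
for theta functions.

The closest precedent known to us is an integral over the torus
studied by Gaiotto and Zagier, which is presented
in~\cite[Appendix~A]{HM} and generalized in~\cite{HMN}. There the
$\wp$-function is integrated against squared moduli of theta functions
with a Gaussian weight, and the result is a completed mixed mock
modular form. Here we use a pairing of this kind to characterize the
completed Lerch sum itself. The scalar product and its unfolding are
standard~\cite[\S5]{EZ}. Removing the poles of a Jacobi form by a
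Lerch sum is the method of~\cite[Chapter~3]{Zw} and~\cite[\S8]{DMZ}.

Section~\ref{sec:char} recalls the characters and states the theorem,
and Section~\ref{sec:proof} proves it. Section~\ref{sec:genus} treats
elliptic genera. The classical formulae are collected in
Appendix~\ref{sec:theta}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Superconformal Characters}
\label{sec:char}

\subsection{Massless and Massive Characters}

We fix the level $k\geq1$ and put $P=k+1$. We write
\[
  q=\E^{2\pi\I\tau},\qquad v=\Im\tau>0,\qquad
  \zeta=\E^{2\pi\I z},\qquad z=x+\I y,\qquad
  \Lambda=\mathbb{Z}\tau+\mathbb{Z}.
\]
A function of $z$ has \emph{index} $m$ if
\begin{equation}\label{index}
  f(z+1)=f(z),\qquad f(z+\tau)=q^{-m}\zeta^{-2m}f(z).
\end{equation}
It \emph{transforms with weight $j$ and index $m$} if moreover
\begin{equation}\label{weight}
  f(z;\tau+1)=f(z;\tau),\qquad
  f\Bigl(\frac z\tau;-\frac1\tau\Bigr)
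  =\tau^j\,\E^{2\pi\I mz^2/\tau}f(z;\tau).
\end{equation}
If $f$ depends on further points $w$ of the torus, these are replaced
by $w/\tau$ on the left of the last equation.

The sum over spectral flow,
\[
  \Av[g](z)=\sum_{n\in\mathbb{Z}}q^{Pn^2}\zeta^{2Pn}\,g(z+n\tau),
\]
turns a function of period $1$ into one of index $P$. Applied to
\[
  e_r=q^{r^2/4P}\zeta^r,\qquad
  g_s=\frac{\zeta^{-s}-\zeta^{s+2}}{(1-\zeta)^2},
\]
it gives in particular the theta functions and the Lerch sum,
\[
  \vartheta_a=\Av[e_a]=\sum_{r\equiv a\ (2P)}e_r,\qquad
  A=\Av[g_0]
   =\sum_{n\in\mathbb{Z}}q^{Pn^2}\zeta^{2Pn}\,
    \frac{1+q^n\zeta}{1-q^n\zeta}.
\]
We also need
\[
  \Phi(z)=\frac{\eta^3\,\theta_{11}(2z)}{\I\,\theta_{11}(z)^2},
\]
which transforms with weight $1$ and index $1$
(Appendix~\ref{sec:theta}). Both $A$ and $\Phi$ are odd, have simple
poles on $\Lambda$ and no others, and have residue $\I/\pi$ at $z=0$.

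In the Ramond sector with $(-1)^F$ inserted, the character formulae
of~\cite{ET1} (see \cite[\S2.1]{EH}) take the following form.
\begin{itemize}
\item The massless character of isospin $s/2$, $0\leq s\leq k$, is
  \[
    C_s=(-1)^s\Av[g_s]/\Phi,\qquad\text{and we set}\quad C=C_0=A/\Phi .
  \]
\item The massive character of isospin $a/2$, $1\leq a\leq k$, and
  dimension $k/4+n$ is
  \[
    (-1)^{a+1}q^{\,n-a^2/4P}B_a,\qquad\text{where}\quad
    B_a=(\vartheta_a-\vartheta_{-a})/\Phi .
  \]
\end{itemize}
The poles of $1/\Phi$ are simple and lie at the three half-periods,
where the odd numerators vanish by~\eqref{index}. So $C_s$ and $B_a$
are even entire functions of index $k$, and $B_a(0)=0$. Applying
$\Av$ to the partial fraction expansion
$g_s=(s+1)g_0-\sum_{a=1}^s(s+1-a)(\zeta^a-\zeta^{-a})$ gives
\begin{equation}\label{isospin}
  (-1)^sC_s=(s+1)\,C-\sum_{a=1}^s(s+1-a)\,q^{-a^2/4P}B_a .
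\end{equation}
It therefore suffices to complete and decompose $C$.

\subsection{The Theorem of Eguchi and Hikami}

With $\erfc(t)=\frac2{\sqrt\pi}\int_t^\infty\E^{-u^2}\D u$ and
$\sgn(0)=0$, we put
\begin{equation}\label{rho}
  \rho_a(\tau)=\sum_{r\equiv a\ (2P)}\sgn(r)\,
  \erfc\Bigl(|r|\sqrt{\tfrac{\pi v}{P}}\Bigr)\,q^{-r^2/4P},
  \qquad
  \Psi_a(\tau)=\sum_{r\equiv a\ (2P)}r\,q^{r^2/4P}.
\end{equation}
The terms of both series have Gaussian decay in $r$. Termwise
integration along $\sigma=-\tau+\I t$, $t\geq 2v$, gives
\[
  \I\sqrt{2P}\,\rho_a(\tau)=\int_{-\bar\tau}^{\I\infty}
  \frac{\Psi_a(\sigma)\,\D\sigma}{\sqrt{(\sigma+\tau)/\I}},
\]
which is the real analytic function called $R_P^{(a)}$ in~\cite{EH}.
For $\bw=(w_1,\dots,w_k)$ with all $w_j\notin\Lambda$, we put
\begin{equation}\label{J}
  J(z;\bw;\tau)=\prod_{j=1}^k
  \frac{\theta_{11}(w_j+z)\,\theta_{11}(w_j-z)}{\theta_{11}(w_j)^2}.
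\end{equation}
The main result of~\cite[\S\S4.5--4.6]{EH} consists of three
statements.

\noindent\textbf{(I) Completion.}
\emph{The function $\widehat C=C-\sum_{a=1}^k\rho_aB_a$ transforms
with weight $0$ and index~$k$.}

\noindent\textbf{(II) Decomposition.}
\emph{There are unique $H_a(\bw;\tau)$, holomorphic in $\bw$ and
$\tau$, such that
\begin{equation}\label{decomp}
  C(z;\tau)=J(z;\bw;\tau)+\sum_{a=1}^kH_a(\bw;\tau)\,B_a(z;\tau).
\end{equation}
The function $J$ transforms with weight $0$ and index $k$, and is
$\Lambda$-periodic in each $w_j$. If $\bw$ consists of $k_2,k_3,k_4$
copies of $\frac12,\frac{1+\tau}2,\frac\tau2$ respectively, then
\begin{equation}\label{half}
  J=t_2^{k_2}t_3^{k_3}t_4^{k_4},\qquad
  t_2=\frac{\theta_{10}(z)^2}{\theta_{10}(0)^2},\quad
  t_3=\frac{\theta_{00}(z)^2}{\theta_{00}(0)^2},\quad
  t_4=\frac{\theta_{01}(z)^2}{\theta_{01}(0)^2}.
\end{equation}}

\noindent\textbf{(III) Mock modularity.}
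\emph{The functions $\widehat H_a=H_a-\rho_a$ are $\Lambda$-periodic
in each $w_j$, and
\begin{gather}
  \begin{aligned}
  \widehat H_a(\bw;\tau+1)&=\E^{-\pi\I a^2/2P}\,\widehat H_a(\bw;\tau),\\
  \widehat H_a(\bw;\tau)&=-\sqrt{\frac\I\tau}\,\sum_{b=1}^k
  \sqrt{\frac2P}\,\sin\Bigl(\frac{\pi ab}P\Bigr)\,
  \widehat H_b\Bigl(\frac{\bw}\tau;-\frac1\tau\Bigr),
  \end{aligned}\label{HST}\\
  \partial_{\bar\tau}\widehat H_a
  =\frac{\I}{2\sqrt{Pv}}\,\overline{\Psi_a(\tau)},\qquad
  \partial_\tau\bigl(\sqrt v\,\partial_{\bar\tau}\widehat H_a\bigr)=0.
  \label{shadow}
\end{gather}
When the $w_j$ are half-periods, the $\widehat H_a$ are harmonic Maass
forms of weight $1/2$ on $\Gamma(4P)$.}

In~\cite{EH} the $H_a$ are introduced as ratios of determinants, and
$J$ is defined by~\eqref{decomp}. We check in \S\ref{sec:decomp} that
the definitions agree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion and Decomposition at General Level}
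\label{sec:proof}

\subsection{Scalar Product on the Torus}

Let $V_\tau$ be the space of functions of index $P$ which are
holomorphic except for at most simple poles on $\Lambda$. Let
$\Theta_\tau$ be the subspace of entire functions. For a Fourier series
$\sum c_re_r$, condition~\eqref{index} says that $c_{r+2P}=c_r$. Hence
the $\vartheta_a$, $a\bmod 2P$, form a basis of $\Theta_\tau$.

For $f\in V_\tau$ and $\varphi\in\Theta_\tau$ we define
\[
  \langle f,\varphi\rangle_\tau
  =\int_{\mathbb{C}/\Lambda}f\,\overline\varphi\;\D\nu,\qquad
  \D\nu=2\sqrt{P/v}\;\E^{-4\pi Py^2/v}\,\D x\,\D y .
\]
The shift $z\to z+n\tau$ multiplies $\D\nu$ by
$|q^{Pn^2}\zeta^{2Pn}|^2$, so the integrand lives on the torus. The
integral converges absolutely because $1/|z|$ is locally integrable.
The same shifts unfold the torus to the cylinder:
\begin{equation}\label{unfold}
  \langle\Av[g],\vartheta_a\rangle_\tau
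  =\int_{\mathbb{C}/\mathbb{Z}}g\,\overline{\vartheta_a}\;\D\nu
  =\sum_{r\equiv a\ (2P)}\int_{\mathbb{C}/\mathbb{Z}}
   g\,\overline{e_r}\;\D\nu .
\end{equation}
Completing the square, we have
\begin{equation}\label{gauss}
  |e_r|^2\,\D\nu=\frac1{\sqrt\pi}\,\E^{-t^2}\,\D x\,\D t,\qquad
  t=\sqrt{\frac{\pi v}P}\,\Bigl(r+\frac{2Py}v\Bigr).
\end{equation}
In particular $\sum_r|e_r|=O(\E^{2\pi Py^2/v})$. Thus Fubini's theorem
justifies~\eqref{unfold} whenever $g\,\E^{-2\pi Py^2/v}$ is integrable
on the cylinder, as it is for $g=e_b$ and $g=g_0$. Taking $g=e_b$
shows that the basis $\vartheta_a$ is orthonormal.

\subsection{Non-Holomorphic Part as a Projection}

Now take $g=g_0$. The geometric series on the two halves of the
cylinder are
\[
  \frac{1+\zeta}{1-\zeta}
  =\sum_{r\in\mathbb{Z}}(\sgn r+\sgn y)\,\zeta^r\qquad(y\neq0).
\]
We integrate first over $x$, and then use~\eqref{gauss}, where $y=0$
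corresponds to $t=r\sqrt{\pi v/P}$:
\begin{align*}
  \int_{\mathbb{C}/\mathbb{Z}}g_0\,\overline{e_r}\;\D\nu
  &=q^{-r^2/4P}\int_{\mathbb{C}/\mathbb{Z}}
    (\sgn r+\sgn y)\,|e_r|^2\,\D\nu\\
  &=q^{-r^2/4P}\,\sgn(r)\,\erfc\Bigl(|r|\sqrt{\tfrac{\pi v}P}\Bigr).
\end{align*}
By~\eqref{unfold} and~\eqref{rho} this says that
\begin{equation}\label{key}
  \langle A,\vartheta_a\rangle_\tau=\rho_a(\tau).
\end{equation}
Since $\rho_{-a}=-\rho_a$, and so $\rho_0=\rho_P=0$, the function
$\widehat A=\Phi\,\widehat C$ equals
$A-\sum_{a\bmod2P}\rho_a\vartheta_a$. We conclude:
\begin{equation}\label{char}
  \parbox{0.8\textwidth}{\emph{$\widehat A$ is the only element of
  $V_\tau$ which has residue $\I/\pi$ at $z=0$ and is orthogonal to
  $\Theta_\tau$.}}
\end{equation}
Indeed, the difference of two such elements lies in $\Theta_\tau$ and
is orthogonal to itself.

\subsection{Modular Transformation}

Nothing in~\eqref{char} changes under $\tau\to\tau+1$, so neither does
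$\widehat A$. Next put $\tau'=-1/\tau$ and $z'=z/\tau$, with imaginary
parts $v'$ and $y'$. For $f\in V_{\tau'}$ set
\[
  f^S(z)=\tau^{-1}\,\E^{-2\pi\I Pz^2/\tau}f(z').
\]
The shifts of $z$ by $\tau$ and $1$ are shifts of $z'$ by $1$ and
$-\tau'$, and~\eqref{index} for $f$ gives~\eqref{index} for $f^S$.
Thus $f\mapsto f^S$ maps $V_{\tau'}$ into $V_\tau$. It preserves the
residue at $0$ and, being injective, maps $\Theta_{\tau'}$ onto
$\Theta_\tau$.

Writing $z=\alpha\tau+\beta$ with $\alpha,\beta$ real, we have
$\Im(z^2/\tau)=\alpha^2v-\beta^2v'=y^2/v-y'^2/v'$. The change of
variables $z\to z'$ therefore gives
\[
  \langle f^S,\varphi^S\rangle_\tau
  =|\tau|^{-1}\langle f,\varphi\rangle_{\tau'} .
\]
So $\widehat A(\,\cdot\,;\tau')^S$ has both properties
in~\eqref{char}, and must equal $\widehat A(\,\cdot\,;\tau)$. In other
words, $\widehat A$ transforms with weight $1$ and index $P$. Dividing
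by $\Phi$ proves (I).

\subsection{Character Decomposition}
\label{sec:decomp}

The product $J$ is even and entire in $z$, and equals $1$ at $z=0$.
Its transformation laws and the values~\eqref{half} are read off from
those of $\theta_{11}$ (Appendix~\ref{sec:theta}). Hence $A$ and
$\Phi J$ are odd elements of $V_\tau$ with the same residue. Their
difference is an odd element of $\Theta_\tau$, so that
\begin{equation}\label{diff}
  A-\Phi J=\sum_{a=1}^kH_a\,(\vartheta_a-\vartheta_{-a})
\end{equation}
with unique coefficients. Dividing by $\Phi$ gives~\eqref{decomp}.

In the strip $0<y<v$, the terms of $A$ with $n\geq0$ contain only
powers $\zeta^r$ with $r\geq0$, and the other terms only powers with
$r\leq-2P$. The coefficient of $\zeta^{-a}$ in~\eqref{diff} thus
yields (compare~\cite[\S3.1]{EH2})
\begin{equation}\label{fourier}
  H_a=q^{-a^2/4P}\int_0^1\Phi(z)\,J(z;\bw;\tau)\,\zeta^a\,\D x
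  \qquad(0<y<v).
\end{equation}
This is holomorphic in $\bw$ and $\tau$, which proves (II).

To compare with~\cite{EH}, note that $J$ vanishes at each $w_j$, and
to order at least $k$ at $w$ if all $w_j=w$. By~\eqref{decomp} the
$H_a$ solve, respectively,
\[
  \sum_aH_a\,B_a(w_j)=C(w_j),\qquad
  \sum_aH_a\,\partial_z^{\,j-1}B_a(w)=\partial_z^{\,j-1}C(w)
  \qquad(1\leq j\leq k).
\]
Cramer's rule gives the determinant and Wronskian formulae
of~\cite{EH}. The first system is nonsingular if the $2k$ points
$\pm w_j$ are distinct on the torus, and the second if
$2w\notin\Lambda$. For otherwise a nonzero combination of the $B_a$
would have $2k$ zeros besides $z=0$, whereas an entire function of
index $k$ has $2k$ zeros in all. At the remaining points,
\eqref{fourier} shows that those formulae have the limit $H_a$. This
includes the half-periods, where for $k\geq2$ the Wronskians vanish
and the formula of~\cite{EH} has to be read as a limit.

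\subsection{Harmonic Maass Forms}

Subtracting $\sum_{a=1}^k\rho_a(\vartheta_a-\vartheta_{-a})$
from~\eqref{diff}, we get
\begin{equation}\label{diffhat}
  \widehat A-\Phi J
  =\sum_{a=1}^k\widehat H_a\,(\vartheta_a-\vartheta_{-a}).
\end{equation}
The left side transforms with weight $1$ and index $P$, and is
$\Lambda$-periodic in each $w_j$. Comparing coefficients
by means of~\eqref{thetaST} gives the periodicity of $\widehat H_a$
and~\eqref{HST}. Since $H_a$ is holomorphic, differentiation
of~\eqref{rho} gives
\[
  \partial_{\bar\tau}\widehat H_a=-\partial_{\bar\tau}\rho_a
  =\frac{\I}{2\sqrt{Pv}}\sum_{r\equiv a\ (2P)}
   r\,\E^{-\pi r^2v/P}q^{-r^2/4P}
  =\frac{\I}{2\sqrt{Pv}}\,\overline{\Psi_a(\tau)} .
\]
This proves~\eqref{shadow}, both for fixed $\bw$ and for $\bw$
depending holomorphically on $\tau$.

Finally let the $w_j$ be half-periods. The group $\Gamma(4P)$ fixes
them modulo $\Lambda$. By~\eqref{diffhat} and~\eqref{level}, each
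$\widehat H_a$ therefore has weight $1/2$ on $\Gamma(4P)$. As
$v\to\infty$ we have $\rho_a\to0$, while~\eqref{fourier} with $y=v/2$
and the product~\eqref{product} give $H_a=O(\E^{cv})$ for some $c$.
The modular group permutes the half-periods, so~\eqref{HST} carries
this bound to every cusp. The proof of (III), and of the theorem, is
complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic Genera}
\label{sec:genus}

\subsection{Multiplicities of Massless Representations}

For $J$ as in~\eqref{half}, the function $\Phi J$ is a power series in
$q^{1/2}$ with constant term
$(1+\zeta)^{2k_2+1}/\bigl((4\zeta)^{k_2}(1-\zeta)\bigr)$.
By~\eqref{fourier}, $q^{a^2/4P}H_a$ is a power series in $q^{1/2}$ as
well, and
\[
  q^{a^2/4P}H_a=4^{-k_2}\sum_{j=0}^{k_2-a}\binom{2k_2+1}{j}+O(q^{1/2}).
\]
Thus the sum in~\eqref{decomp} is a series of massive characters. Its
terms at the threshold $n=0$ are combinations of the $C_s$
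by~\eqref{isospin}. At $q=0$ the other terms vanish, and $C_s$ becomes
$(-1)^s(\zeta^{s+1}-\zeta^{-s-1})/(\zeta-\zeta^{-1})$. Reading off the
coefficient of $q^0\zeta^{s+1}$ in $(\zeta-\zeta^{-1})J$, we obtain
\begin{equation}\label{mult}
  4^{k_2}\,t_2^{k_2}t_3^{k_3}t_4^{k_4}
  =\sum_{s=0}^{k_2}(-1)^s
  \left[\binom{2k_2}{k_2-s}-\binom{2k_2}{k_2-s-2}\right]C_s
  +\text{massive}.
\end{equation}
Symmetrizing in $k_2,k_3,k_4$ gives the multiplicities
of~\cite[\S4.7]{EH}. For instance, the elliptic genus of $K3$ is
$8(t_2+t_3+t_4)=20\,C_0-2\,C_1+\text{massive}$.

\subsection{Example: Hyper-K\"ahler Fourfolds}

Let $X$ be a compact irreducible hyper-K\"ahler manifold of complex
dimension $4$. Its elliptic genus $Z_X$ is a weak Jacobi form of
weight $0$ and index $2$. The value at $z=0$ is the Euler number
$\chi_X$, and the coefficient of $q^0\zeta^2$ is
$\chi(\mathcal{O}_X)=3$~\cite{BL,Be}. Such forms make up a space of
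dimension two~\cite[\S9]{EZ}, which is therefore spanned by the
symmetric quadratic forms in $t_2,t_3,t_4$. The two conditions
and~\eqref{mult} give
\begin{align*}
  Z_X&=48\,(t_2^2+t_3^2+t_4^2)+4n\,(t_2t_3+t_3t_4+t_4t_2)\\
  &=(111+8n)\,C_0-(12+2n)\,C_1+3\,C_2+\text{massive},
  \qquad n=\frac{\chi_X}{12}-12 .
\end{align*}
The Hilbert scheme of two points on $K3$ has $\chi_X=324$, and the
generalized Kummer fourfold has $\chi_X=108$. Hence $n=15$ and $n=-3$,
as found in~\cite[\S4.8]{EH}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

The proof rests on the single identity~\eqref{key}, which also
explains the error function. The Fourier coefficients of
$(1+\zeta)/(1-\zeta)$ jump across the circle through its pole, and
the error function measures the part of a Gaussian lying beyond that
circle. Pairing~\eqref{diffhat} with $\vartheta_a$ gives in addition
\[
  \widehat H_a(\bw;\tau)=-\langle\Phi J,\vartheta_a\rangle_\tau .
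\]
So a mock modular form and its completion are integrals of the same
meromorphic Jacobi form, over a circle in~\eqref{fourier} and over the
torus here. We have not considered the positivity of the massive
multiplicities, whose treatment~\cite{EH} also leaves incomplete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Theta Functions}
\label{sec:theta}

\subsection{Jacobi Theta Functions}

For $\alpha,\beta\in\{0,1\}$ we use
\[
  \theta_{\alpha\beta}(z)=\sum_{n\in\mathbb{Z}+\alpha/2}
  q^{n^2/2}\,\E^{2\pi\I n(z+\beta/2)},\qquad
  \eta=q^{1/24}\prod_{n\geq1}(1-q^n).
\]
The function $\theta_{11}$ is odd and the other three are even. It is
classical~\cite[Chapter~I]{Mu} that
\begin{equation}\label{product}
  \theta_{11}(z)=\I\,q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})
  \prod_{n\geq1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}),
\end{equation}
so that $\theta_{11}'(0)=-2\pi\eta^3$, and that
\begin{align*}
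  \theta_{11}(z+1)&=-\theta_{11}(z), &
  \theta_{11}(z+\tau)&=-q^{-1/2}\zeta^{-1}\theta_{11}(z),\\
  \theta_{11}(z;\tau+1)&=\E^{\pi\I/4}\,\theta_{11}(z;\tau), &
  \theta_{11}\bigl(\tfrac z\tau;-\tfrac1\tau\bigr)
  &=-\I\sqrt{\tau/\I}\;\E^{\pi\I z^2/\tau}\,\theta_{11}(z;\tau).
\end{align*}
Both $\Phi=\frac{\I}{2\pi}\,\theta_{11}'(0)\,\theta_{11}(2z)/\theta_{11}(z)^2$
and the factors of~\eqref{J} have degree zero in $\theta_{11}$, so the
modular multipliers cancel. Thus $\Phi$ transforms with weight $1$ and
index $1$. Each factor of $J$ transforms with weight $0$ and index $1$,
and is $\Lambda$-periodic in $w_j$. For
$w=\frac12,\frac{1+\tau}2,\frac\tau2$, the function $\theta_{11}(w+z)$
is a constant multiple of $\theta_{10}(z)$,
$\zeta^{-1/2}\theta_{00}(z)$, $\zeta^{-1/2}\theta_{01}(z)$
respectively, which gives~\eqref{half}.

\subsection{Theta Functions of Index $P$}

The following standard laws (see~\cite[\S5]{EZ} and~\cite[\S2]{Sh})
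are used only for (III):
\begin{equation}\label{thetaST}
\begin{aligned}
  \vartheta_a(z;\tau+1)&=\E^{\pi\I a^2/2P}\,\vartheta_a(z;\tau),\\
  (\vartheta_a-\vartheta_{-a})\Bigl(\frac z\tau;-\frac1\tau\Bigr)
  &=-\I\sqrt{\frac{2\tau}{\I P}}\;\E^{2\pi\I Pz^2/\tau}
  \sum_{b=1}^k\sin\Bigl(\frac{\pi ab}P\Bigr)
  (\vartheta_b-\vartheta_{-b})(z;\tau).
\end{aligned}
\end{equation}
For $\gamma\in\Gamma(4P)$ with lower row $(c,d)$, and with the
quadratic residue symbol of~\cite{Sh},
\begin{equation}\label{level}
  \vartheta_a\Bigl(\frac z{c\tau+d};\gamma\tau\Bigr)
  =\Bigl(\frac cd\Bigr)\sqrt{c\tau+d}\;
  \E^{2\pi\I Pcz^2/(c\tau+d)}\,\vartheta_a(z;\tau).
\end{equation}

\end{document}
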